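\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{main-theorem}{Theorem}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{size_probl}{Size Problem}
\theoremstyle{remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[The largest packable lattice ball]{On the Largest Ball of $\Z^{d+1}$ That Can Be Sphere Packed in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benjamini and Schramm proved that $\Z^{d+1}$ is not the contact graph of a sphere packing in $\R^d$, and asked how large a ball of $\Z^{d+1}$ can still be packed. We show that the largest radius is
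\[
R_d=\frac{2^d\Delta_d}{\omega_d}\,e^{o(d)},
\]
where $\Delta_d$ is the optimal density of a packing of $\R^d$ by congruent balls and $\omega_d$ is the volume of the unit ball. In particular $\log R_d\sim\frac d2\log d$, and on the exponential scale their problem is equivalent to the classical sphere packing problem. The upper bound allows arbitrary radii and loses only a polynomial factor. The lower bound uses congruent balls and packs a whole infinite slab of the lattice. For each fixed $j$, the corresponding radius in $\Z^{d+j}$ is $R_d^{1/j}e^{o(d)}$.
\end{abstract}

\maketitle

\section{Introduction}

We study sphere packings whose combinatorics is that of a large piece of a cubic lattice. A {\bf sphere packing} in $\R^d$ is a family of closed round balls, of arbitrary positive radii, with disjoint interiors. Its {\bf contact graph} has a vertex for each ball and an edge for each tangent pair. A graph is {\bf packable} in $\R^d$ if it is such a contact graph. Our aim is to find how much of $\Z^{d+1}$ is packable in $\R^d$.

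We begin with what is known. In the plane, packability is a topological property.

\begin{Thm}[{\bf Circle Packing Theorem}, \cite{Koebe}]\label{CPT}
A finite simple graph is packable in $\R^2$ if and only if it is planar.
\end{Thm}

No such description is known in higher dimensions. Benjamini and Schramm found an obstruction in non-linear potential theory. It was developed further by Benjamini and Curien \cite{BC} and by Pansu \cite{Pansu}.

\begin{Thm}[{\bf\cite[Theorem 2]{BS}}]\label{BS-thm}
The lattice $\Z^{d+1}$ is not packable in $\R^d$.
\end{Thm}

They observed that, by compactness, some finite ball of $\Z^{d+1}$ already fails to be packable, and they asked for an estimate of its size \cite[Problem 3]{BS}. Let $R_d$ be the largest integer $R$ for which the subgraph of $\Z^{d+1}$ induced on $\{v:|v|_1\le R\}$ is packable in $\R^d$. Their question reads as follows.

\begin{size_probl}
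How large is $R_d$?
\end{size_probl}

Our answer involves a classical quantity. Let $\Delta_d$ be the largest density of a packing of $\R^d$ by congruent balls, and let $\omega_d$ be the volume of the ball of radius $1$. Then
\[
\rho_d=\frac{2^d\Delta_d}{\omega_d}
\]
is the largest number of balls of diameter $1$ per unit volume. The following bounds are due to Minkowski and to Kabatiansky and Levenshtein \cite{KL}. A polynomial improvement of the first is in \cite{Klartag}.

\begin{Thm}[{\bf Density Bounds}]\label{density}
We have $2^{-d}\le\Delta_d\le2^{-(0.599+o(1))d}$.
\end{Thm}

Two observations show what has to be overcome. First, a packable lattice ball may use balls of very different sizes, so its size is not controlled by $\Delta_d$ in any evident way. The closest earlier tools are the separator theorem of Miller, Teng, Thurston and Vavasis \cite{MTTV} and the eigenvalue bound of Spielman and Teng \cite{ST}. Following the constants in the latter gives a bound of the form $R_d\le(C\sqrt d)^d$, which exceeds the true value by an exponential factor. Second, almost nothing is known about the densest packings in high dimensions. There is no reason for their contact graphs to contain even one square, let alone a large grid. We know of no earlier lower bound for $R_d$.

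Nevertheless, the two problems have the same answer.

\begin{main-theorem}[{\bf Size of the Largest Packable Ball}]\label{main}
There is an absolute constant $C$ such that, for all large $d$,
\[
\rho_d\exp\left(-Cd^{5/6}\log d\right)\le R_d\le2d^4\rho_d .
\]
Consequently
\[
R_d^{1/d}=(1+o(1))\sqrt{\frac{2d}{\pi e}}\;\Delta_d^{1/d},
\]
and $(0.24\sqrt d)^d\le R_d\le(0.32\sqrt d)^d$ for all large $d$.
\end{main-theorem}

Both inequalities hold in a stronger form and for lattices of higher rank.

\begin{main-theorem}[{\bf Obstruction}]\label{upper}
Fix $j\ge1$, let $d$ be large in terms of $j$, and put $n=\lceil d^3\rho_d^{1/j}\rceil$. There is no family of closed caps in the sphere $S^d$, indexed by $\{-n,\dots,n\}^{d+j}$ and with disjoint interiors, in which any two caps with adjacent indices meet.
\end{main-theorem}

\begin{main-theorem}[{\bf Construction}]\label{lower}
Fix $j\ge1$. There is a constant $C_j$ such that for all large $d$ there is an integer
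\[
L\ge\rho_d^{1/j}\exp\left(-C_j\,d^{1-\frac1{6j}}\log d\right)
\]
for which $\Z^d\times\{0,\dots,L\}^j$ is the contact graph of a $\Z^d$-periodic packing of $\R^d$ by balls of diameter $1$.
\end{main-theorem}

\begin{remark*}
Theorem \ref{upper} permits additional tangencies, while Theorem \ref{lower} produces none. So the answer does not depend on whether they are allowed, nor on whether the balls must be congruent. Theorem \ref{main} also works in reverse: an exponential improvement of either bound for $R_d$ that comes from Theorem \ref{density} would be an exponential improvement of the corresponding bound for $\Delta_d$.
\end{remark*}

The upper bound shares a general length--area idea with the work of Luo and Yao on the boundary behaviour of conformal maps of infinitely connected domains \cite[\S4]{LY}, which builds on He and Schramm \cite{HS} and Schramm \cite{Schramm}. They bound the oscillation of a map along a curve by the sum of the diameters in a chain of connected sets that follows the curve. A length--area argument then supplies curves on which the sum is small. Our chains consist of balls along lattice lines. We average them against a Gaussian weight, and this makes the length--area argument sharp up to a polynomial factor. The M\"obius normalization that we use is that of Hersch \cite{Hersch}, as applied to packings in \cite{ST}.

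For the lower bound we build chains that cannot be cut short. The overlapping slits in \cite[\S5]{LY} serve a similar purpose. Our colourings are of Gilbert--Varshamov type, and our chains resemble the snake-in-the-box codes of Kautz \cite{Kautz}. The new point is that such a chain can be threaded through copies of an {\em arbitrary} dense packing.

Section \ref{sec-sep} compares $\rho_d$ with separated sets in cubes and on spheres. Theorem \ref{upper} is proved in Section \ref{sec-upper}, and Theorem \ref{lower} in Section \ref{sec-lower}. Section \ref{sec-final} deduces Theorem \ref{main} and gives two examples.

Throughout, $j$ is fixed and $d$ is large in terms of $j$. The letter $C$ and the symbol $O(\cdot)$ denote constants that depend only on $j$. We write $|x|$ for the Euclidean norm.

\section{Separated Sets in Cubes and on Spheres}\label{sec-sep}

This section collects the facts about $\rho_d$ that we need. A set is {\bf $r$-separated} if its points are at mutual distance at least $r$. Let $F_d(\ell)$ be the largest size of a $1$-separated subset of $[0,\ell]^d$. Then $\rho_d=\lim_{\ell\to\infty}\ell^{-d}F_d(\ell)$.

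\begin{lemm}\label{cubes}
For $\ell>0$ and $1\le m<d$ the following hold:
\begin{itemize}
\item[(1)] $\rho_d\ell^d\le F_d(\ell)\le\rho_d(\ell+1)^d$;
\item[(2)] $\rho_d\le2d^{\,d-m}\rho_m$;
\item[(3)] $\omega_d^{-1}\le\rho_d\le d^{d/2}$, and hence $\log\rho_d=\frac d2\log d+O(d)$.
\end{itemize}
\end{lemm}

\begin{proof}
(1) Subdivision gives $F_d(b\ell)\le b^dF_d(\ell)$ for every positive integer $b$, which yields the first inequality. For the second, translate a $1$-separated subset of $[0,\ell]^d$ by the vectors of $(\ell+1)\Z^d$. The union is still $1$-separated.

(2) Cover $[0,\ell]^{d-m}$ by $\lceil\ell d\rceil^{d-m}$ cubes of side $1/d$. Each has diameter at most $d^{-1/2}$. The points of a $1$-separated set whose last $d-m$ coordinates lie in one of these cubes project injectively onto a $\sqrt{1-1/d}$-separated subset of $[0,\ell]^m$. Letting $\ell\to\infty$ gives $\rho_d\le d^{d-m}(1-1/d)^{-m/2}\rho_m\le2d^{d-m}\rho_m$.

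(3) Use $2^{-d}\le\Delta_d\le1$, the inequality $\omega_d\ge(2/\sqrt d)^d$ given by the inscribed cube, and Stirling's formula.
\end{proof}

Let $|S^d|$ be the area of the unit sphere $S^d\subset\R^{d+1}$. By Stirling's formula,
\begin{equation}\label{stirling}
|S^d|\le C\,(2\pi e/d)^{d/2}.
\end{equation}

\begin{lemm}\label{spheres}
Let $0<r\le d^{-2}$. A set $Y\subset S^d$ whose points are at mutual angular distance at least $r$ has at most $Ar^{-d}$ points, where $A=e^3\rho_d|S^d|$.
\end{lemm}

\begin{proof}
Let $U$ be the part of the upper hemisphere that lies above $[-\frac1{2d},\frac1{2d}]^d$. Its area is at least $d^{-d}$. By averaging over rotations, we may assume that $U$ contains at least $\#Y\,d^{-d}/|S^d|$ points of $Y$.

The cube lies in the ball of radius $(4d)^{-1/2}$. So vertical projection multiplies distances in $U$ by at least $\sqrt{1-1/(4d)}$. The projected points are therefore $r'$-separated, where
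\[
r'=2\sin(r/2)\sqrt{1-1/(4d)}\ge(1-1/d)\,r.
\]
By Lemma \ref{cubes}(1), there are at most $\rho_d\left(\frac1{dr'}+1\right)^d$ of them. Hence
\[
\#Y\le\rho_d|S^d|\left(\frac1{r'}+d\right)^d\le\rho_d|S^d|\,r^{-d}\left(1+\frac3d\right)^d\le Ar^{-d}.\qedhere
\]
\end{proof}

\section{Oscillation Along Chains of Balls}\label{sec-upper}

The goal of this section is Theorem \ref{upper}. Put
\[
D=d+j,\qquad n=\lceil d^3\rho_d^{1/j}\rceil,\qquad s=n/\sqrt D,\qquad Q=\{-n,\dots,n\}^D .
\]
By Lemma \ref{cubes}(3), we have $s\ge d^{10}$ and $\log n\le Cd\log d$. Define probability measures on $\{-n,\dots,n\}$ and on $Q$ by
\[
\nu(h)=Z^{-1}e^{-h^2/2s^2},\qquad\mu(v)=\nu(v_1)\cdots\nu(v_D).
\]
Comparing the normalizing sum with an integral gives
\begin{equation}\label{Z}
Z\ge\sqrt{2\pi}\,s\,(1-2e^{-D/2})-1\ge\sqrt{2\pi}\,s\,(1-d^{-2})\ge s .
\end{equation}

Suppose that $(B_v)_{v\in Q}$ is a family of caps as in Theorem \ref{upper}. Let $\xi_v\in S^d$ be the centre of $B_v$, and let $\delta_v<2\pi$ be twice its angular radius. We first show that the oscillation of $v\mapsto\xi_v$ forces these diameters to be large. We then show that the sphere has no room for them.

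\subsection{The Oscillation Estimate}
For a vector valued function $f$, let $\Var_\mu f$ be the $\mu$-mean of $|f-\bar f|^2$, where $\bar f$ is the $\mu$-mean of $f$.

\begin{theo}\label{oscillation}
We have $\displaystyle\Var_\mu\xi\le\Bigl(1+\frac1d\Bigr)Ds^2\sum_{v\in Q}\mu(v)\,\delta_v^2$.
\end{theo}

The proof is a discrete form of Chernoff's proof of the Gaussian variance inequality \cite{Chernoff}. It needs one estimate on the weights.

\begin{lemm}\label{kernel}
For $-n\le h<n$ put $\tau(h)=\sum_{h<b\le n}b\,\nu(b)$. Then
\[
\tau(h)\le(1+1/d)\,s^2\min\{\nu(h),\nu(h+1)\}.
\]
\end{lemm}

\begin{proof}
Both sides are invariant under $h\mapsto-h-1$, so assume $h\ge0$. For $b\ge1$ and $x\in[b-1,b]$ we have $be^{-b^2/2s^2}\le(x+1)e^{-x^2/2s^2}$. Also $x^2\ge h^2+(x-h)^2$ for $x\ge h$. Therefore
\[
Z\tau(h)\le\int_h^\infty(x+1)e^{-x^2/2s^2}dx\le(s^2+2s)\,e^{-h^2/2s^2}.
\]
Moreover $\nu(h+1)\le\nu(h)\le e^{n/s^2}\nu(h+1)$. Since $s\ge d^{10}$, we have $(1+2/s)e^{n/s^2}\le1+1/d$.
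\end{proof}

\begin{proof}[{\bf Proof for Theorem \ref{oscillation}}]
Let $v^{-n},\dots,v^n$ be the consecutive vertices of a coordinate line in $Q$, and put $\ell_h=\frac12(\delta_{v^h}+\delta_{v^{h+1}})$. The caps along the line form a chain, so
\begin{equation}\label{chain}
|\xi_{v^b}-\xi_{v^a}|\le\sum_{a\le h<b}\ell_h\qquad(a<b).
\end{equation}
By the Cauchy--Schwarz inequality, the $\nu$-variance of $\xi$ along the line satisfies
\[
\sum_{a<b}\nu(a)\nu(b)|\xi_{v^b}-\xi_{v^a}|^2\le\sum_h\ell_h^2\sum_{a\le h<b}\nu(a)\nu(b)(b-a)=\sum_h\tau(h)\,\ell_h^2 .
\]
The last equality uses that $\nu$ has mean zero, so that $\sum_{a\le h}a\nu(a)=-\tau(h)$.

The variance for a product measure is at most the sum, over the coordinates, of the mean variances in that coordinate alone \cite{ES}. With Lemma \ref{kernel} this gives
\[
\Var_\mu\xi\le\Bigl(1+\frac1d\Bigr)s^2\sum_{\{u,v\}}\min\{\mu(u),\mu(v)\}\,\frac{\delta_u^2+\delta_v^2}2,
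\]
where the sum runs over the edges of $Q$. Each vertex lies on at most $2D$ edges, and the theorem follows.
\end{proof}

\subsection{The Length--Area Argument}
We make the left side of Theorem \ref{oscillation} as large as possible.

\begin{lemm}\label{hersch}
After a M\"obius transformation of $S^d$, the centres of the caps satisfy $\sum_v\mu(v)\xi_v=0$. In particular $\Var_\mu\xi=1$.
\end{lemm}

\begin{proof}
For $a\in\R^{d+1}$ with $|a|<1$, the formula
\[
\phi_a(x)=a+\frac{(1-|a|^2)(x+a)}{|x+a|^2}
\]
defines a M\"obius transformation of $S^d$. Let $G(a)$ be the $\mu$-mean of the centres of the caps $\phi_a(B_v)$. It depends continuously on $a$.

No three of the caps have a common point. As there are finitely many caps, there is $\eta>0$ such that every Euclidean ball of radius $\eta$ meets at most two of them. So all but at most two caps lie in $\{x:|x+a|\ge\eta\}$, and their images lie within $(1-|a|^2)/\eta$ of $a$. By \eqref{Z}, the exceptional caps have total weight at most $2s^{-D}$. Hence $\langle G(a),a\rangle>0$ on the sphere $|a|=r$ when $r$ is close to $1$. By Brouwer's theorem, $G$ has a zero.
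\end{proof}

\begin{proof}[{\bf Proof for Theorem \ref{upper}}]
Normalize the caps by Lemma \ref{hersch}, and put $\lambda_v=\min\{\delta_v,d^{-2}\}$.

The caps have disjoint interiors. So the centres of those with $\delta_v\ge r$ are at mutual angular distance at least $r$. By Lemma \ref{spheres}, the $i$-th largest of the numbers $\lambda_v^d$ is at most $A/i$. Hence
\begin{equation}\label{area}
\sum_{v\in Q}\lambda_v^d\le A(1+\log\#Q)\le CA\,d^2\log d .
\end{equation}

By the same lemma, at most $Ad^{2d}$ caps have $\delta_v>d^{-2}$. We have $A\le Cd^{d/2}$ and $\mu\le s^{-D}$. So these caps contribute at most $Cd^{3d}s^{2-D}\le1/d$ to the right side of Theorem \ref{oscillation}. Put $p=d/(d-2)$. H\"older's inequality now gives
\[
\frac{1-1/d}{1+1/d}\le Ds^2\sum_v\mu(v)\lambda_v^2\le Ds^2\Bigl(\sum_v\lambda_v^d\Bigr)^{2/d}\Bigl(\sum_h\nu(h)^p\Bigr)^{D/p}.
\]
Raise this to the power $d/2$ and use \eqref{area}. We obtain
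\begin{equation}\label{key}
1\le C\,(Ds^2)^{d/2}\,A\,d^2\log d\;\Bigl(\sum_h\nu(h)^p\Bigr)^{D(d-2)/2}.
\end{equation}

It remains to estimate the last factor. By \eqref{Z},
\[
\sum_h\nu(h)^p\le Z^{-p}\bigl(1+\sqrt{2\pi/p}\;s\bigr)\le(1+Cd^{-2})\,(\sqrt{2\pi}\,s)^{1-p}\,p^{-1/2}.
\]
We have $(1-p)\frac{d-2}2=-1$ and $\frac{d-2}2\log p\ge1-\frac1{d-2}$. Therefore
\[
\Bigl(\sum_h\nu(h)^p\Bigr)^{D(d-2)/2}\le C\,(2\pi e\,s^2)^{-D/2}.
\]
Insert this and \eqref{stirling} into \eqref{key}. The powers of $2\pi e$ cancel up to a constant, and $(D/d)^{d/2}\le e^{j/2}$. What is left is
\[
s^j\le C\rho_d\,d^2\log d .
\]
On the other hand, $s^j\ge(d^3/\sqrt D)^j\rho_d\ge\frac12d^{5/2}\rho_d$. For large $d$ this is a contradiction.
\end{proof}

\section{On Chains in the Flat Torus That Cannot Be Cut Short}\label{sec-lower}

The goal of this section is Theorem \ref{lower}. For a vector $x$, let $\|x\|$ be its Euclidean distance to the integer lattice. Deleting coordinates does not increase $\|x\|$. Also,
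\begin{equation}\label{small}
|x|_\infty<\tfrac12\quad\Longrightarrow\quad\|x\|=|x|<|x+z|\ \text{ for every integer vector }z\ne0 .
\end{equation}
We shall prove the following statement.

\begin{theo}\label{torus}
There are an integer $L$ satisfying the bound in Theorem \ref{lower} and points $y(l)\in\R^d$, indexed by $l\in\{0,\dots,L\}^j$, with these properties:
\begin{itemize}
\item[(1)] if $l$ and $l'$ are adjacent, then $|y(l)-y(l')|=1$ and $|y(l)-y(l')|_\infty<\frac12$;
\item[(2)] if $l$ and $l'$ are distinct and not adjacent, then $\|y(l)-y(l')\|>1$.
\end{itemize}
\end{theo}

\begin{proof}[{\bf Proof for Theorem \ref{lower}}]
For each $(z,l)\in\Z^d\times\{0,\dots,L\}^j$, place a ball of diameter $1$ at $z+y(l)$. Consider two different pairs $(z,l)$ and $(z',l')$. If $l=l'$, the centres are at distance $|z-z'|\ge1$, with equality exactly when $z$ and $z'$ are adjacent. If $l$ and $l'$ are adjacent, then by (1) and \eqref{small} the distance is at least $1$, with equality exactly when $z=z'$. In all other cases it exceeds $1$, by (2).
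\end{proof}

The proof of Theorem \ref{torus} takes three steps, which we describe for $j=1$. First we fill most of a torus with small cubes, put the same dense configuration in each cube, and run a polygonal path through the resulting points. This path comes close to itself, but its segments can be coloured with few colours so that segments of equal colour are far apart. Next we spend $o(d/\log d)$ further coordinates on separating the colours. Finally we step along the resulting curve by chords of length $1$.

\subsection{Coloured Paths Through a Dense Packing}
We use the parameters
\begin{gather*}
q=\bigl\lceil2d^{\frac12-\frac1{4j}}\bigr\rceil,\qquad\varepsilon=d^{-\frac1{6j}}\log d,\qquad g=\lfloor q^2/\varepsilon^2\rfloor+1,\\
K=3(dq)^{g+1},\qquad k=17\bigl\lceil16\log(17K^4)\bigr\rceil,\qquad m=d-jk .
\end{gather*}
For large $d$ we have $8j<q\le\sqrt d$ and $\varepsilon<\frac12$. Moreover
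\begin{equation}\label{k}
k\le Cg\log d\le C\,d^{1-\frac1{6j}}/\log d,
\end{equation}
so $m\ge d/2$. Put
\[
a=\frac{1-\varepsilon}q,\qquad\sigma=1+\frac{4j}q,\qquad N=\bigl\lceil\rho_m(a/\sigma)^m\bigr\rceil,\qquad T=Nq^m .
\]
By Lemma \ref{cubes}(1), there is a $\sigma$-separated set
\[
\{x_1,\dots,x_N\}\subset[0,a]^m .
\]
Its size and its separation are all that we use about dense packings.

\begin{lemm}\label{counting}
We have $\log T\ge\log\rho_d-Cd^{1-\frac1{6j}}\log d$. Moreover, there are positive integers $m_1,\dots,m_j$ with sum $m$ such that the numbers $P_i=q^{m_i}$ satisfy
\[
P_1\ge2N,\qquad NP_1\ge T^{1/j},\qquad P_i\ge T^{1/j}/q\quad(i\ge2).
\]
\end{lemm}

\begin{proof}
We have $T\ge\rho_m((1-\varepsilon)/\sigma)^m$. By Lemma \ref{cubes}(2),
\[
\log T\ge\log\rho_d-\log2-jk\log d-2\varepsilon d-4jd/q .
\]
The first claim follows from \eqref{k} and the inequality $\frac12+\frac1{4j}\le1-\frac1{6j}$.

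By Lemma \ref{cubes}(3), $N\le2(\sqrt d/q)^m$. Since $q^{2j}\ge4^jd^{j-1/2}$, this gives $2^jN^{2j-1}\le q^m$, that is, $T^{1/j}\ge2N^2$. For $i\ge2$ put $m_i=\lfloor j^{-1}\log_qT\rfloor$. This is positive because $T\ge q^m$, and $T^{1/j}/q\le P_i\le T^{1/j}$. Put $m_1=m-\sum_{i\ge2}m_i$. Then
\[
NP_1=\frac{T}{P_2\cdots P_j}\ge T^{1/j}\ge2N^2 .
\]
In particular $P_1\ge2N$ and $m_1\ge1$.
\end{proof}

Split the coordinates of $\R^m$ into blocks $E_1,\dots,E_j$ of sizes $m_1,\dots,m_j$. Regard a word in $\{0,\dots,q-1\}^{E_i}$ as a vector of $\R^m$ supported on $E_i$. List these words as $c_i^1,\dots,c_i^{P_i}$, in such a way that consecutive words differ by $\pm1$ in a single coordinate. The usual back-and-forth ordering does this.

At most $(dq)^{g+1}$ words, the word itself included, differ from a given word in at most $g+1$ places. Greedy colouring therefore gives a function $\psi_i$ on $\{1,\dots,P_i\}$, with at most $(dq)^{g+1}$ values, such that
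\begin{equation}\label{code}
h\ne h',\ \ \psi_i(h)=\psi_i(h')\quad\Longrightarrow\quad c_i^h\text{ and }c_i^{h'}\text{ differ in at least }g+2\text{ places}.
\end{equation}

We now define polygonal paths $\Pi_1,\dots,\Pi_j$ in $\R^m$. Each segment receives an {\bf index} $h$ and a {\bf type} in $\{+,-,0\}$. Segments at different positions in a path count as different, even if they coincide as sets.

The path $\Pi_1$ consists of $N$ rounds. Round $e$ starts at $x_e+c_1^e/q$ and proceeds as follows.
\begin{itemize}
\item It runs forward along $x_e+q^{-1}[c_1^h,c_1^{h+1}]$ for $h=e,\dots,P_1-1$. These segments have index $h$ and type $+$.
\item It runs backward along the same segments for $h=P_1-1,\dots,e+1$. These have index $h$ and type $-$.
\item If $e<N$, it goes straight from $x_e+c_1^{e+1}/q$ to $x_{e+1}+c_1^{e+1}/q$. This segment has index $e+1$ and type $0$.
\end{itemize}
Thus each change from $x_e$ to $x_{e+1}$ takes place in a cube of its own. This is possible because $N<P_1$.

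For $i\ge2$, the path $\Pi_i$ runs along $q^{-1}[c_i^h,c_i^{h+1}]$ for $h=1,\dots,P_i-1$. These segments have index $h$ and type $+$.

The {\bf colour} of a segment of $\Pi_i$ with index $h$ is the pair formed by $\psi_i(h)$ and the type. Each path uses at most $K$ colours, which we label by $1,\dots,K$. Let $M_i$ be the number of segments of $\Pi_i$. Then $M_1\ge N(P_1-N)$, and $M_i=P_i-1$ for $i\ge2$. By Lemma \ref{counting},
\begin{equation}\label{M}
M_i\ge T^{1/j}/(2q)\qquad(1\le i\le j).
\end{equation}
Every segment has $\ell^\infty$-length at most $1/q$. For $i\ge2$, every segment of $\Pi_i$ has $\ell^1$-length $1/q$.

\begin{prop}\label{horizontal}
Let $w_i,w_i'\in\Pi_i$ for $1\le i\le j$, and put $w=\sum_iw_i$ and $w'=\sum_iw_i'$. Suppose that, for some $r$, the points $w_r$ and $w_r'$ lie on different segments of $\Pi_r$ of the same colour. If $r=1$, suppose also that $|w_i-w_i'|_1\le3/q$ for all $i\ge2$. Then $\|w-w'\|>1$.
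\end{prop}

\begin{proof}
Let $h$ and $h'$ be the indices of the two segments.

Suppose first that $h\ne h'$. On the block $E_r$, the vector $w$ equals $x+c/q$ for some $x\in[0,a]^{E_r}$ and $c\in[c_r^h,c_r^{h+1}]$. Write $w'=x'+c'/q$ on $E_r$ in the same way. The vector $c$ differs from $c_r^h$ in at most one place, and $c'$ differs from $c_r^{h'}$ in at most one place. By \eqref{code}, there are at least $g$ coordinates in which $c$ and $c'$ are distinct elements of $\{0,\dots,q-1\}$. In each of these coordinates, $w-w'$ is at distance at least $1/q-a=\varepsilon/q$ from $\Z$. Hence $\|w-w'\|\ge\sqrt g\,\varepsilon/q>1$.

Now suppose that $h=h'$. A segment is determined by its index and type unless it is a segment of $\Pi_1$ of type $\pm$. So $r=1$, and the two segments have type $\pm$ and belong to different rounds $e\ne e'$. Thus $w-w'=x_e-x_{e'}+\theta$, where $|\theta|_1\le3j/q$. It follows that $|w-w'|_\infty\le4j/q<\frac12$. By \eqref{small},
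\[
\|w-w'\|=|w-w'|\ge\sigma-3j/q>1.\qedhere
\]
\end{proof}

\subsection{Separating the Colours}

\begin{lemm}\label{stations}
There are points $\zeta_1,\dots,\zeta_K\in\{-\frac18,\frac18\}^k$ with the following property. If $\{\alpha,\beta\}\cap\{\alpha',\beta'\}=\emptyset$, then $\|u-u'\|>1$ for all $u\in[\zeta_\alpha,\zeta_\beta]$ and $u'\in[\zeta_{\alpha'},\zeta_{\beta'}]$. The cases $\alpha=\beta$ and $\alpha'=\beta'$ are included.
\end{lemm}

\begin{proof}
Choose all signs independently and uniformly. Divide the coordinates into $17$ groups of size $k/17$. For a given quadruple, call a coordinate good if $\zeta_\alpha,\zeta_\beta$ are positive there and $\zeta_{\alpha'},\zeta_{\beta'}$ are negative there. This has probability at least $1/16$. So a given group has no good coordinate with probability at most
\[
(15/16)^{k/17}<(17K^4)^{-1}.
\]
Hence, for some choice of signs, every quadruple has at least $17$ good coordinates. In each of them $u-u'$ equals $\frac14$, so $\|u-u'\|\ge\sqrt{17}/4>1$.
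\end{proof}

Write $\R^d=\R^m\oplus V_1\oplus\dots\oplus V_j$, where each $V_i$ is a coordinate copy of $\R^k$. We call the component of a vector in $\R^m$ its {\bf horizontal part}.

We lift $\Pi_i$ to a continuous curve $\Gamma_i:[0,M_i-1]\to\R^m\oplus V_i$. Let $I_1,\dots,I_{M_i}$ be the segments of $\Pi_i$ in order, and let $\chi(b)$ be the colour of $I_b$. During the time interval $[b-1,b]$, the curve does two things:
\begin{itemize}
\item first its horizontal part traverses $I_b$, while its $V_i$-part stays at $\zeta_{\chi(b)}$;
\item then its horizontal part stays at the junction of $I_b$ and $I_{b+1}$, while its $V_i$-part moves straight to $\zeta_{\chi(b+1)}$.
\end{itemize}

A time interval of length at most $2$ is covered by at most three of the intervals $[b-1,b]$. So if $|t-t'|\le2$, the horizontal part $u^{\rm hor}$ of $u=\Gamma_i(t)-\Gamma_i(t')$ satisfies
\begin{equation}\label{near}
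|u^{\rm hor}|_\infty\le3/q,\qquad\text{and}\qquad|u^{\rm hor}|_1\le3/q\ \text{ if }i\ge2 .
\end{equation}
The remaining coordinates of $u$ have absolute value at most $\frac14$.

\begin{prop}\label{far}
If $|t_i-t_i'|>2$ for some $i$, then
\[
\Bigl\|\sum_{i=1}^j\Gamma_i(t_i)-\sum_{i=1}^j\Gamma_i(t_i')\Bigr\|>1 .
\]
\end{prop}

\begin{proof}
Let $r$ be the largest $i$ with $|t_i-t_i'|>2$, and use the notation $I_b$, $\chi(b)$ for $\Pi_r$. For $t\in[b-1,b]$ there is a set $\Lambda$, equal to $\{b\}$ or $\{b,b+1\}$, with two properties. The horizontal part of $\Gamma_r(t)$ lies on $I_e$ for {\em every} $e\in\Lambda$. Its $V_r$-part lies in the convex hull of the points $\zeta_{\chi(e)}$ with $e\in\Lambda$.

Choose such sets $\Lambda$ and $\Lambda'$ for $t_r$ and $t_r'$. They are disjoint, because $|t_r-t_r'|>2$.

If $\chi(\Lambda)\cap\chi(\Lambda')=\emptyset$, apply Lemma \ref{stations} to the $V_r$-parts. No other curve contributes to these parts. Otherwise, the horizontal parts of $\Gamma_r(t_r)$ and $\Gamma_r(t_r')$ lie on different segments of the same colour, and we apply Proposition \ref{horizontal}. When $r=1$, its extra hypothesis holds by \eqref{near} and the maximality of $r$.
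\end{proof}

\subsection{From Curves to Exact Tangencies}

\begin{proof}[{\bf Proof for Theorem \ref{torus}}]
Put $L=\lfloor T^{1/j}/(8q)\rfloor$. By Lemma \ref{counting}, $L$ satisfies the required bound. By \eqref{M}, $M_i\ge4L$ for all $i$.

Fix $i$. Applying Proposition \ref{far} with all other times equal, we see that $\|\Gamma_i(t)-\Gamma_i(t')\|>1$ whenever $|t-t'|>2$. Put $t_{i,0}=0$. For $0\le b<L$, let $t_{i,b+1}$ be the {\em last} time $t$ at which
\[
\|\Gamma_i(t)-\Gamma_i(t_{i,b})\|\le1 .
\]
By induction, $t_{i,b}<t_{i,b+1}\le t_{i,b}+2\le2L<M_i-1$. Write $y_{i,b}=\Gamma_i(t_{i,b})$. By continuity and the choice of the last time,
\begin{equation}\label{chords}
\|y_{i,b}-y_{i,b'}\|=1\ \text{ if }|b-b'|=1,\qquad\|y_{i,b}-y_{i,b'}\|>1\ \text{ if }|b-b'|\ge2 .
\end{equation}

For $l=(l_1,\dots,l_j)$ define $y(l)=\sum_iy_{i,l_i}$. Let $l\ne l'$, and put
\[
u_i=y_{i,l_i}-y_{i,l_i'},\qquad u=\sum_iu_i=y(l)-y(l').
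\]
If $|t_{i,l_i}-t_{i,l_i'}|>2$ for some $i$, then $l$ and $l'$ are not adjacent, and $\|u\|>1$ by Proposition \ref{far}.

Otherwise \eqref{near} applies to every $u_i$. Then $u$ and all the $u_i$ have $\ell^\infty$-norm at most $\max\{3j/q,\frac14\}<\frac12$. So $\|u\|=|u|$ and $\|u_i\|=|u_i|$. If $l$ and $l'$ differ in exactly one entry, the claims follow from \eqref{chords}.

Suppose finally that they differ in at least two entries. Then $\sum_i|u_i|^2\ge2$. For $i<i'$, only the horizontal parts contribute to $\langle u_i,u_{i'}\rangle$, and \eqref{near} gives $|\langle u_i,u_{i'}\rangle|\le9/q^2$. Therefore $|u|^2\ge2-9j^2/q^2>1$.
\end{proof}

\section{The Size Problem and Two Examples}\label{sec-final}

We combine the two bounds. Let $R_{d,j}$ be the largest radius of a ball of $\Z^{d+j}$ that is packable in $\R^d$, so that $R_d=R_{d,1}$.

\begin{proof}[{\bf Proof for Theorem \ref{main}}]
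The lattice ball of radius $(d+j)n$ contains $\{-n,\dots,n\}^{d+j}$. Stereographic projection turns a packing in $\R^d$ into a packing of caps in $S^d$. So Theorem \ref{upper} gives $R_{d,j}<(d+j)\lceil d^3\rho_d^{1/j}\rceil$. The slab in Theorem \ref{lower} contains a lattice ball of radius $\lfloor L/2\rfloor$ as an induced subgraph. Hence, for large $d$,
\[
\rho_d^{1/j}\exp\left(-Cd^{1-\frac1{6j}}\log d\right)\le R_{d,j}\le2d^4\rho_d^{1/j}.
\]
Now take $j=1$. The formula for $R_d^{1/d}$ follows from $\omega_d^{-1/d}\sim\sqrt{d/(2\pi e)}$. The numerical bounds follow from Theorem \ref{density}, since $(2\pi e)^{-1/2}=0.2419\ldots$ and $2^{0.401}(2\pi e)^{-1/2}=0.3195\ldots$.
\end{proof}

The first example shows that in the plane topology stops the packing almost at once.

\begin{exam}
We have $R_2=1$. The ball of radius $1$ in $\Z^3$ is a star, which is planar. In the ball of radius $2$, the twelve vertices with two non-zero coordinates subdivide the edges of an octahedron on the six neighbours of the origin. Together with the origin this gives a minor with $7$ vertices and $18$ edges, which is not planar. Now apply Theorem \ref{CPT}.
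\end{exam}

The second example concerns the classical packing problem.

\begin{exam}
For $j=1$, the packing in Theorem \ref{lower} has $L+1$ centres per unit volume. Its density is therefore at least $\Delta_d\exp(-Cd^{5/6}\log d)$. So the optimal density is attained, up to a subexponential factor, by congruent balls whose contact graph is the product of $\Z^d$ and a path. This packing is invariant under $d$ orthogonal translations of length one diameter.
\end{exam}

\begin{rema}
Our results are asymptotic, and they do not give $R_d$ for any particular $d\ge3$. We also do not know whether the factor $\exp(-Cd^{5/6}\log d)$ in Theorem \ref{main} can be replaced by a negative power of $d$.
\end{rema}

\end{document}
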